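\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pid}{\widetilde{\Pr}}
\newcommand{\Eid}{\widetilde{\mathbb{E}}}
\newcommand{\Gid}{\widetilde{\Gamma}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\para}[1]{\vspace{1mm}\noindent\textbf{#1}}

\title{The Security Threshold of Nakamoto Consensus\\ against Quantum Miners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Against classical miners, the security threshold of Bitcoin's consensus protocol is known exactly. Against quantum miners, the known security guarantee and the known attack differ by a constant factor for one processor, and by a polynomial factor for many.

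We consider an adversary with $w$ quantum processors, each able to run $Q$ Grover iterations per round, when a hash meets the target with probability $p$. Its strength is the single number $\rho=2Q\sqrt w\arcsin\sqrt p\approx 2Q\sqrt{wp}$. We prove two main results.

First, the adversary can grow a chain by $(1-O((wp)^{1/4}))\rho$ blocks per round. This is $38\%$ faster than running Grover search for each block with optimal restarts. The miner achieves it by keeping the \emph{length} of its chain in superposition.

Second, the protocol is consistent and live whenever $\rho$ is below the growth rate of the honest chain, so the attack is asymptotically optimal. This holds for every network delay when $w=1$, and for every $w$ when the mean time between successful honest rounds exceeds the delay by at least one round. The honest miners may themselves run Grover search.

Our main technical contribution is a speed limit, with the sharp constant, for the growth of chains in a quantum random oracle.
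\end{abstract}

\tableofcontents

\section{Introduction}

Bitcoin~\cite{Nak} is secure only while its adversary has limited mining power. For classical adversaries the limit is known. Let $g$ be the rate at which the honest chain grows when every message is maximally delayed. Dembo et al.~\cite{Dembo} and Ga\v{z}i, Kiayias and Russell~\cite{GKR} prove that the protocol is secure if the adversary mines at a rate below $g$. Above $g$, the adversary wins by building a private chain.

Mining is unstructured search, so Grover's algorithm~\cite{Grover} speeds it up, and the corresponding quantum threshold has remained open. Suppose a hash meets the target with probability $p$, and the adversary makes $Q$ sequential quantum queries per round. Cojocaru, Garay, Kiayias, Song and Wallden~\cite{CGKSW} prove security, in a synchronous network with classical honest miners, when
\[
e\,Q\sqrt p<f(1-f),
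\]
where $f$ is the probability that an honest miner succeeds in a round. The best attack we know of runs Grover search for each block with optimal restarts~\cite{BBHT}. It succeeds when $1.449\,Q\sqrt p>f$. For $w$ processors the gap is much larger: applying the security condition to all $wQ$ queries costs a factor $w$, while the attack gains only $\sqrt w$. The authors of~\cite{CGKSW} point out that existing parallel-query techniques do not suffice for Bitcoin, and they leave quantum honest miners to future work.

In this work we determine the threshold. Neither of the two constants above is the right one. Write
\[
\theta:=2\sqrt w\arcsin\sqrt p\approx 2\sqrt{wp},\qquad \rho:=Q\theta .
\]
Let $\Delta$ be the network delay in rounds, so that $g=f/(1+(\Delta-1)f)$. Our results are as follows.

\begin{itemize}
\item A quantum miner can extend a chain by $(1-O((wp)^{1/4}))\,\theta$ blocks per Grover iteration (Theorem~\ref{thm:ballistic}), and no miner can exceed $\theta$ (Corollary~\ref{cor:rate}). So \emph{the fastest way to find a chain of blocks is not to find them one at a time}. We call the optimal strategy ballistic mining.
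\item If $w=1$ or $f(\Delta+1)\le1$, then Nakamoto consensus is secure whenever $\rho<g$ (Theorem~\ref{thm:security}). Failure probabilities decay exponentially in the confirmation depth. Together with the attack, this shows that \emph{the threshold is $2Q\sqrt{wp}=g$}, up to a factor $1+O((wp)^{1/4})$ (Corollary~\ref{cor:threshold}).
\end{itemize}

Bitcoin has $p<2^{-70}$, and its blocks are far apart compared with the delay, so it lies in the regime where the two results match. In the remaining regime, $w\ge2$ and $f(\Delta+1)>1$, we locate the threshold only within a factor of two.

The results also cover honest miners who run Grover search in each round. If all miners have identical quantum processors and the network is synchronous, an honest majority is not enough. A suitable difficulty tolerates an adversary with $26.5\%$ of the processors, and no difficulty tolerates $29\%$ (Corollary~\ref{cor:allquantum}).

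\subsection{Brief Overview of Model}

We use the round-based model of~\cite{GKL,PSS} with fixed difficulty and a quantum random oracle. The adversary controls the network, subject to the delay bound. It may keep a quantum state for the whole execution, and its processors may be entangled.

A sharp constant requires a unit of cost. Ours is a \emph{step}: evaluate $w$ hashes in superposition, apply any operation controlled on the results, and uncompute. A Grover iteration is one step. So is a layer of $w$ standard oracle queries, and so is a query to the Boolean validity oracle used in~\cite{CGKSW}. If computing and uncomputing are charged separately, our security theorem holds unchanged and our attack is slower by a factor of two.

We do not claim that quantum mining is a near-term threat. Current resource estimates indicate that it is not~\cite{Babbush}.

\subsection{Brief Technical Overview}

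After $j$ iterations, Grover search succeeds with probability about $\sin^2(j\theta)$. This grows at rate $\theta$ only when it is close to $1/2$, so a miner who measures and restarts spends most of its time at a lower rate. A ballistic miner postpones the measurement. It holds a superposition of chains of many lengths, and the search at each length stays at the fastest point of its rotation. The length performs a quantum walk with velocity close to $\theta$.

For security, the difficulty is that an unpublished block has no mining time, and need not even exist. We work with a compressed oracle and modify it slightly, so that a step can only add or remove \emph{leaves} of the block tree. Within one step, the depth of the tree then takes only two values. This gives an exponential moment bound with the sharp constant. The bound applies to the total length of any sequence of adversarial branches built one after another.

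Classical proofs go on to find periods in which the adversary happens to mine nothing. We cannot rely on these, because a quantum miner can find a block with near certainty. We use periods in which the honest miners are unusually lucky instead.

\subsection{Related Work}

The closest work is~\cite{CGKSW}, discussed above. Cojocaru, Garay and Song~\cite{CGS} extend it to adversaries with both classical and quantum queries. Grover mining and its strategic effects are studied in~\cite{ABLST,Sattath,LRS,NG,MS}. Park and Spooner~\cite{PS} study the superlinear dependence of quantum success probability on running time, which also underlies Corollary~\ref{cor:allquantum}. Bailey and Sattath~\cite{BS} attack difficulty adjustment, which is outside our model.

Compressed oracles are due to Zhandry~\cite{Zhandry}. Versions for Bernoulli inputs appear in~\cite{HM,CGKSW}, and Chung, Fehr, Huang and Liao~\cite{CFHL} treat parallel queries and hash chains. Exponential weights on a progress measure come from \v{S}palek's multiplicative adversary method~\cite{Spalek}, which Jeffery and Zur~\cite{JZ} relate to compressed oracles. Zalka~\cite{Zalka} proves that $w$ processors gain only a factor $\sqrt w$ in a single search.

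Moving a cursor ballistically, from a wave packet prepared on idle sites, is an idea of Feynman~\cite{Feynman}. Related ideas appear in state transfer along spin chains~\cite{OL} and in coined quantum walks~\cite{ABNVW}. Belovs and Yolcu~\cite{BY} show that the adversary bound exactly measures the average weight of an algorithm's queries, which also suggests that separate runs of Grover search are wasteful.

Finally, reducing security to races between honest growth and branches rooted at honest blocks is due to Dembo et al.~\cite{Dembo}. Our checkpoints play the role of their Nakamoto blocks.

\subsection{Roadmap}

Section~\ref{sec:model} defines the game. Section~\ref{sec:ballistic} presents ballistic mining. Section~\ref{sec:ideal} simplifies the oracle, and Section~\ref{sec:speed} proves the speed limit. Section~\ref{sec:security} derives the threshold. Three supporting proofs are deferred to the appendix.

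\section{Model}\label{sec:model}

\para{Hash Function.} Fix a dyadic rational $p\in(0,1)$. Let $\kappa$ be a security parameter for which $M:=p2^\kappa$ is an integer. A \emph{header} is a triple $x=(a,z,y)$, with \emph{pointer} $a\in\{0,\dots,M\}$, \emph{payload} $z\in\{0,1\}^\kappa$ and \emph{nonce} $y\in\{0,1\}^\kappa$. The values $H(x)$ are independent. Each equals $\bot$ with probability $1-p$, and equals each $h\in[M]$ with probability $2^{-\kappa}$. This is a random oracle whose values above the target are reported as $\bot$. An adversary who wants those values can sample them itself.

\para{Blocks.} A \emph{block} is a pair $(x,h)$ with $H(x)=h\neq\bot$. We call $h$ its \emph{digest}, and we call its nonce \emph{valid}. The genesis block has digest $0$. The parent of a published block is the published block whose digest is its pointer. The \emph{chain} of a block is the path to it from genesis, and its \emph{height} is the length of that path. Every block descends from itself.

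\para{Steps.} The adversary has a workspace and an address register holding $w$ headers. A \emph{step} applies
\[
\sum_{x_1,\dots,x_w}\ket{x_1,\dots,x_w}\bra{x_1,\dots,x_w}\otimes O\big(x_1,H(x_1),\dots,x_w,H(x_w)\big),
\]
where $O(\cdot)$ is any family of unitaries on the workspace. Operations that do not involve $H$ are free. We put $\varphi:=\arcsin\sqrt p$, $\theta:=2\sqrt w\,\varphi$ and $\rho:=Q\theta$.

\para{Schedule.} The number of honest blocks mined in round $r\ge1$ is $Z_r$. The $Z_r$ are i.i.d., bounded and independent of $H$, with $f:=\Pr[Z_r\ge1]<1$ and $\Pr[Z_r=1]>0$. The adversary may know the whole schedule in advance. Round $r$ is \emph{successful} if $Z_r\ge1$. We regard genesis as an honest block and round $0$ as successful, and we write $r(b)$ for the round of an honest block $b$.

\para{Delay.} Fix an integer $\Delta\ge1$. A published block is \emph{admissible at time $t$} if it is at least as high as every honest block mined in a round $\le t-\Delta$. If messages arrive within $\Delta$ rounds, the tip of every honest miner's chain is admissible. We let the adversary choose among admissible blocks, and we put
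\[
g:=\frac{1}{\Delta-1+1/f}\le\frac1\Delta .
\]

\para{Order of Operations.} Round $r\in\{1,\dots,L\}$ has three phases.
\begin{enumerate}
\item The adversary submits classical pairs $(x,h)$, one at a time. A new pair is published if its pointer is the digest of a published block and $H(x)=h$. Such blocks are \emph{adversarial}. The end of this phase is \emph{time $r$}.
\item For each of the $Z_r$ honest successes, the adversary names a payload and a block admissible at time $r$. A uniformly random valid nonce is drawn for that parent and payload, and the resulting \emph{honest} block is published.
\item The adversary makes $Q$ steps.
\end{enumerate}
Round $0$ starts at time $0$ and has only the third phase. The game \emph{aborts} if a newly published block repeats a published digest, or if phase 2 finds no valid nonce.

As in~\cite{PSS}, a submission includes its digest, since otherwise the verifiers would supply free hashing. We pad the submissions so that every round has the same number. Let $N$ bound the total number of submissions, honest blocks and queried addresses ($w$ per step).

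\begin{definition}[Security]
An execution has \emph{$k$-common prefix} if the following holds for all $t\le t'$ and all blocks $c,c'$ admissible at times $t,t'$: the chain of $c$, less its last $k$ blocks, is a prefix of the chain of $c'$.

It is \emph{$k$-live} if, for all $t\ge k$, the chain of every block admissible at time $t$ contains an honest block mined after round $t-k$.

The protocol is \emph{secure} if there are constants $C,c>0$ such that, for all $\kappa$, all $k\le L$ and all adversaries, the game aborts or violates one of these properties with probability at most
\[
CLe^{-ck}+CN^3/M.
\]
\end{definition}

\subsection{Classical and Quantum Honest Miners}

Call $H$ \emph{regular} if, for every pointer and payload, the fraction of valid nonces is within $2^{-\kappa/3}$ of $p$. By Hoeffding's inequality and a union bound, $H$ is irregular with probability $\exp(-\Omega(2^{\kappa/3}))$. The next observation, proved in Appendix~\ref{app:model}, shows that phase 2 covers both kinds of honest miner.

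\begin{observation}\label{obs:honest}
Suppose there are $\nu$ honest miners. In each round, each one either tests $q$ random nonces, or runs $q$ Grover iterations and measures. Then the game simulates any execution of the protocol up to statistical distance $O(L\nu q^22^{-\kappa/3})+\Pr[H\text{ is irregular}]$.
\end{observation}

\section{Speeding Up Grover Mining with a Quantum Walk}\label{sec:ballistic}

\begin{theorem}[Ballistic Mining]\label{thm:ballistic}
There is an absolute constant $C_0$ with the following property. Fix $p$, $w$ and $\delta>0$, and let $\theta^-:=(1-C_0(wp)^{1/4})\,\theta$. For all large $T$, and then all large $\kappa$, a miner making $T$ steps finds a chain of at least $\theta^-T$ blocks with probability at least $1-\delta$.
\end{theorem}

We first analyze an abstract walk, and then implement it with hash queries.

\subsection{Step 1: The Walk}

Take orthonormal vectors $u_i,v_i$ for $i\in\mathbb Z$. Think of $u_i$ as ``$i$ blocks found, and the next search not started'', and of $v_i$ as ``$i$ blocks found, and the next search finished''. For $\eta\in(0,\pi/2)$, define
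\[
Ru_i=\cos\eta\,u_i+\sin\eta\,v_i,\qquad Rv_i=-\sin\eta\,u_i+\cos\eta\,v_i .
\]
Let $W$ swap $v_i$ with $u_{i+1}$ for all $i$. A \emph{move} is $U:=WR$. The position operator is given by $Xu_i=i\,u_i$ and $Xv_i=(i+1)\,v_i$.

\begin{lemma}\label{lem:walk}
For every integer $\ell\ge1$ there is a unit vector $\psi_0$ in the span of $\{u_i,v_i:-\ell\le i<0\}$ such that $\psi_n:=U^n\psi_0$ satisfies
\[
\langle\psi_n,X\psi_n\rangle\ge n(1-4/\ell)\sin\eta-\ell\qquad\text{for all }n\ge0.
\]
\end{lemma}

\begin{proof}
Let $W_0$ swap $u_i$ with $v_i$ for all $i$, and let $U_0:=W_0R$. On each plane $\operatorname{span}(u_i,v_i)$, the operator $U_0$ is the reflection
\[
\begin{pmatrix}\sin\eta&\cos\eta\\ \cos\eta&-\sin\eta\end{pmatrix}.
\]
Since $W$ commutes with $X$, a $2\times2$ computation gives
\begin{equation}\label{eq:velocity}
U^\dagger XU-X=R^\dagger XR-X=\sin\eta\cdot U_0 .
\end{equation}

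Let $\Sigma$ be the shift $i\mapsto i+1$. It commutes with $R$ and with $U$. We have $(W-W_0)u_i=(\Sigma^{-1}-1)v_i$ and $(W-W_0)v_i=(\Sigma-1)u_i$. Hence
\[
\|(U-U_0)\chi\|=\|(\Sigma-1)\chi\|\qquad\text{for every }\chi.
\]

Let $e_0$ be a unit vector in $\operatorname{span}(u_0,v_0)$ fixed by $U_0$, and put $\psi_0:=\ell^{-1/2}\sum_{i=-\ell}^{-1}\Sigma^ie_0$. Then $U_0\psi_0=\psi_0$, so
\[
\|(U-1)\psi_0\|=\|(\Sigma-1)\psi_0\|=\sqrt{2/\ell}.
\]
Both norms are unchanged when $\psi_0$ is replaced by $\psi_t$, because $U-1$ and $\Sigma-1$ commute with $U$. Therefore $\|(U_0-1)\psi_t\|\le2\sqrt{2/\ell}$ for every $t$, and
\[
\langle\psi_t,U_0\psi_t\rangle=1-\tfrac12\|(U_0-1)\psi_t\|^2\ge1-4/\ell .
\]
Now sum~\eqref{eq:velocity} over $t<n$, and use $\langle\psi_0,X\psi_0\rangle\ge-\ell$.
\end{proof}

\subsection{Step 2: Implementing a Move}

Fix a regular $H$, a payload, and a digest $a_0$ to extend. In this section $o(1)$ refers to $\kappa\to\infty$, uniformly over these choices.

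The miner searches over $w$-tuples of nonces. A tuple is \emph{good for $a$} if it contains a valid nonce for the pointer $a$. The fraction of good tuples is $P_a=P+o(1)$, where $P:=1-(1-p)^w$. Let $\ket u$ be the uniform superposition of all tuples, and define
\[
\ket{v_a}:=\sqrt{1-P_a}\,\ket{\mathrm{good}_a}-\sqrt{P_a}\,\ket{\mathrm{bad}_a},
\]
where the two kets are the uniform superpositions of the good and the remaining tuples. Then $\ket{v_a}$ is orthogonal to $\ket u$. A Grover iteration costs one step and rotates $\ket u$ towards $\ket{v_a}$ by the angle $2\arcsin\sqrt{P_a}=\theta_*+o(1)$, where $\theta_*:=2\arcsin\sqrt P$.

The miner has a cursor, a direction qubit, and cells numbered $1,2,\dots$. Each cell has a tuple register and a result register, and a \emph{blank} cell is in the state $\ket u\ket0$. The \emph{result} of a tuple for the pointer $a$ is the first block it yields, digest included. If the tuple is not good, the result is a dummy with digest $0$. One step XORs the result into the result register.

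For $j\le0$, let $\ket{F_j}$ be the state in which all cells are blank. For $j\ge0$, obtain $\ket{F_{j+1}}$ from $\ket{F_j}$ as follows. Controlled on the digest $a$ stored in cell $j$ (with $a=a_0$ if $j=0$), replace the tuple register of cell $j+1$ by $\ket{v_a}$ and write its result. Now identify
\[
u_i=\ket i\ket{\rightarrow}\ket{F_i},\qquad v_i=\ket{i+1}\ket{\leftarrow}\ket{F_{i+1}} .
\]
These vectors are orthonormal, and $X$ is the cursor.

\begin{lemma}\label{lem:move}
Let $\eta=m\theta_*$ for an integer $m$. On the span of the $u_i$ and $v_i$, a move can be implemented with $m+2$ steps and error $o(1)$.
\end{lemma}

\begin{proof}
The swap $W$ just flips the direction qubit. We implement $R$ in three stages.
\begin{enumerate}
\item If the direction is $\leftarrow$, clear the result register of the cell under the cursor, if there is such a cell, and then decrement the cursor. This costs one step. Both $u_i$ and $v_i$ now have cursor $i$.
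\item If $i<0$, rotate the direction qubit by $\eta$. If $i\ge0$, the tuple register of cell $i+1$ holds $\ket u$ when the direction is $\rightarrow$, and $\ket{v_a}$ when it is $\leftarrow$. Flip the direction, controlled on this register being orthogonal to $\ket u$. This needs no query and resets the direction to $\rightarrow$. Apply $m$ Grover iterations to the register, with the pointer $a$ read from cell $i$ (or $a_0$), and repeat the controlled flip.
\item Undo the first stage, which costs one step.
\end{enumerate}
This would be exactly $R$ if every Grover angle were $\theta_*$. The angles differ from $\theta_*$ by $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ballistic}]
We may assume that $wp$ is below a small absolute constant, since otherwise $\theta^-\le0$ for large $C_0$. Choose
\[
m=\lceil P^{-1/3}\rceil,\qquad \eta=m\theta_*,\qquad \ell=\lceil P^{-1/4}\rceil,\qquad n=\lceil\ell^2/\sin\eta\rceil .
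\]
Then $\eta=\Theta(P^{1/6})$ and $nP=O(P^{1/3})$.

A \emph{batch} prepares $\psi_0$, makes $n$ moves, and measures everything. Preparing $\psi_0$ needs no query, since all its cells are blank. The measured cursor $j$ is at most $n$. In the state $\ket{F_j}$, each of the first $j$ tuples fails to be good with conditional probability $P+o(1)$. So with probability at least $1-nP-o(1)$ they are all good, and their results form a chain of $j$ blocks on top of $a_0$.

By Lemmas~\ref{lem:walk} and~\ref{lem:move}, and since $\ell\le(n\sin\eta)/\ell$, the expected number of blocks gained is at least
\[
(1-nP)(1-5/\ell)\,n\sin\eta-o(1)\ \ge\ \big(1-O((wp)^{1/4})\big)\,\theta\cdot n(m+2)-o(1).
\]
Here we used $\sin\eta=m\theta_*(1-O(P^{1/3}))$ and $\theta_*\ge\theta(1-O(wp))$.

A batch costs $n(m+2)$ steps. The miner runs batches repeatedly, each from the tip of the chain found so far. For a fixed regular $H$, the gains lie in $[0,n]$ and their conditional means obey the bound above. Azuma's inequality gives the theorem, once $C_0$ exceeds the implied constant. Repeated digests have probability $o(1)$ by Lemma~\ref{lem:ideal} below.
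\end{proof}

\subsection{Step 3: The Private Attack}

\begin{corollary}\label{cor:attack}
If $Q\theta^->g$, the protocol is not secure. In fact, with $L=\lceil2k/g\rceil$, an adversary violates both $k$-common prefix and $k$-liveness with probability tending to $1$, as first $\kappa$ and then $k$ tend to infinity.
\end{corollary}

\begin{proof}
The adversary gives every honest success an admissible parent of least height, which amounts to delaying all messages maximally. The height of the honest tree is then the largest number of successful rounds $r\ge1$ that are pairwise at least $\Delta$ apart. Chosen greedily, these rounds have i.i.d.\ gaps of mean $\Delta-1+1/f=1/g$. So the honest height at times $L-1$ and $L$ is $(g+o(1))L>k$ with high probability.

Meanwhile the adversary mines ballistically from genesis, with a payload of its own. In round $L$ it submits a chain of length at least $Q\theta^-L$. The tip of this chain is admissible, and the chain contains no honest block except genesis.
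\end{proof}

\section{Simplifying the Oracle}\label{sec:ideal}

We now turn to arbitrary adversaries. Fix the schedule. In this section we replace the game by an \emph{ideal game}, in which the oracle holds a superposition of block trees that change only at their leaves.

\subsection{Step 1: Databases}

Purify the adversary and the oracle. Each header $x$ has an oracle register with basis $\{\bot\}\cup[M]$, initially in the state
\[
\cos\varphi\,\ket\bot+\sin\varphi\,\ket\gamma,\qquad\text{where }\ket\gamma:=M^{-1/2}\sum_{h\in[M]}\ket h .
\]
A \emph{transcript} register records the submissions and their outcomes, the adversary's choices in phase 2, and the honest blocks. Once written, its contents are used only as controls. The game is now a sequence of isometries.

Let $\Gamma_x:=\ket\gamma\bra\bot-\ket\bot\bra\gamma$ act on the register of $x$. The initial state of that register is $e^{\varphi\Gamma_x}\ket\bot$. We change basis by applying $e^{-\varphi\Gamma_x}$ to every register, so that they all start in $\ket\bot$. A basis state of the oracle is now called a \emph{database} $D$. We view it as the set of \emph{entries} $(x,h)$ whose register holds $h\ne\bot$, and $\dom D$ is the set of their headers.

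In the new basis, the test $H(x)=h$ is the projector onto $e^{-\varphi\Gamma_x}\ket h$. If $S$ is the set of headers in the address register, a step acts as
\[
e^{-\varphi\Gamma_S}\,O\,e^{\varphi\Gamma_S},\qquad \Gamma_S:=\sum_{x\in S}\Gamma_x ,
\]
where $O$ acts on the workspace and uses $D$ only as a control.

The nonzero matrix elements of $\Gamma_S$ lie on the \emph{edges} $\{D,D+(x,h)\}$ with $x\in S\setminus\dom D$. They equal $M^{-1/2}$ in the direction that adds the entry, and $-M^{-1/2}$ in the direction that removes it.

\subsection{Step 2: Only Leaves Change}

\begin{definition}[Free Edge]
Given the transcript and $S$, the edge $\{D,D+(x,h)\}$ is \emph{free} if
\begin{itemize}
\item $h$ is not the digest of an entry of $D$,
\item $h$ is not the pointer of a header in $\dom D\cup S$, and
\item $(x,h)$ is not published.
\end{itemize}
Let $\Gid_S$ be $\Gamma_S$ with the matrix elements on all other edges set to zero.
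\end{definition}

\begin{definition}[Ideal Game]
The \emph{ideal game} differs from the game in three ways.
\begin{itemize}
\item A step acts as $e^{-\varphi\Gid_S}Oe^{\varphi\Gid_S}$.
\item A submission $(x,h)$ is tested by measuring whether $(x,h)\in D$.
\item To mine an honest block with pointer $a$ and payload $z$, draw $y$ and $h\in[M]$ uniformly, and let $x=(a,z,y)$. If $x\in\dom D$, or if $h$ occurs in $D$ as a digest or a pointer, project that component away. Otherwise add $(x,h)$ to $D$ and publish it.
\end{itemize}
\end{definition}

The first operation is unitary, since $\Gid_S$ is real and antisymmetric. The second is an isometry and the third is a contraction. Give each transcript the squared norm of its component of the final state. We write $\Pid$ and $\Eid$ for the resulting measure, of total mass at most $1$, and its integral.

\begin{observation}\label{obs:invariants}
Throughout the ideal game, every database in the support has at most $N$ entries, has distinct digests, and contains every published block other than genesis. In particular, the ideal game never aborts.
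\end{observation}

\begin{proof}
A step adds at most $w$ entries, and an honest block adds one. Every added digest is new, and no free edge removes a published block.
\end{proof}

\begin{lemma}[Idealization Lemma]\label{lem:ideal}
For every schedule and every set $\mathcal E$ of transcripts,
\[
\Pr[\text{abort or }\mathcal E]\le2\,\Pid[\mathcal E]+O(N^3/M).
\]
\end{lemma}

The lemma holds because only $O(N)$ of the $M$ digests are ever excluded. The proof is in Appendix~\ref{app:ideal}.

\section{A Speed Limit for Quantum Miners}\label{sec:speed}

For an honest block $b$, let $d_b(t)$ be the length of the longest path of adversarial blocks that starts at a child of $b$ and is published by time $t$. An \emph{interval} is $I=[s,t]$ with integers $0\le s<t\le L$, and $|I|:=t-s$. Intervals are \emph{non-overlapping} if their interiors are disjoint.

\begin{definition}[Score]
For $w\ge2$, the \emph{score} $A(I)=A(s,t)$ is the maximum of $\sum_id_{b_i}(t_i)$ over all sequences of honest blocks $b_i$ and times $t_i$ with
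\[
s\le r(b_1)<t_1\le r(b_2)<t_2\le\dots\le t .
\]
For $w=1$, it is the sum of $d_b(t)$ over all honest $b$ with $s\le r(b)<t$, which is at least this maximum. We put $A(s,s):=0$.
\end{definition}

So the score counts branches built one after another, and for one processor it also counts concurrent branches. It is a function of the transcript.

\begin{theorem}[Speed Limit]\label{thm:speed}
For every schedule, every $\lambda>0$ and all non-overlapping intervals $I_1,\dots,I_m$,
\[
\Eid\exp\Big(\lambda\sum_iA(I_i)\Big)\le\exp\Big(2\rho\sinh(\lambda/2)\sum_i|I_i|\Big).
\]
\end{theorem}

Fix one interval $[s,t]$. For an honest block $b$, let $d_b(D)$ be the length of the longest path of non-honest entries of $D$ that starts at a child of $b$. Digests are distinct, so each entry has at most one parent, and these paths form disjoint trees. At any moment between times $s$ and $t$, define the \emph{potential}
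\[
\Phi(D):=
\begin{cases}
\max_b\big(A(s,r(b))+d_b(D)\big)&\text{if }w\ge2,\\[2pt]
\sum_bd_b(D)&\text{if }w=1.
\end{cases}
\]
Here $b$ ranges over the honest blocks mined so far with $r(b)\ge s$, and $\Phi=0$ if there are none. Only $d_b(D)$ depends on the database. Everything else is read from the transcript.

\begin{lemma}\label{lem:potential}
The potential is $0$ at time $s$, and it is at least $A(s,t')$ at every time $t'\in[s,t]$. Submissions and honest mining do not change it.
\end{lemma}

\begin{proof}
The first claim is immediate. Published blocks lie in $D$, so at time $t'$ we have $d_b(D)\ge d_b(t'')$ for all $t''\le t'$. This gives the second claim for $w=1$. For $w\ge2$, apply it to the last block $b$ of a sequence attaining $A(s,t')$. The earlier terms of that sequence sum to at most $A(s,r(b))$.

A submission changes neither $D$ nor any existing offset $A(s,r(b))$. A new honest block $b$ has a digest to which nothing points, so $d_b(D)=0$, and it lies on no path of non-honest entries. For $w\ge2$ it contributes the term $A(s,r(b))$, which is at most $\Phi$ by the second claim.
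\end{proof}

The next lemma is the source of the sharp constant.

\begin{lemma}[Star Lemma]\label{lem:star}
Fix the transcript and $S$, and consider databases with distinct digests that contain all published blocks. Along a free edge $\{D,D+(x,h)\}$, the difference $\Phi(D+(x,h))-\Phi(D)$ is $0$ or $1$. The free edges on which it is $1$ form vertex-disjoint stars, each with at most $wM$ edges.
\end{lemma}

\begin{proof}
Call an entry $(x,h)\in D$ \emph{loose} if $x\in S$, the entry is unpublished, and $h$ is not the pointer of a header in $\dom D\cup S$. Free edges add and remove only loose entries. The set $\dom D\cup S$ is constant along edges, so no other entry changes its status. Hence the set $D^\circ$ of non-loose entries is constant on each connected component of the graph of free edges.

Nothing points to a loose entry. So a loose entry can only be the last entry of a path, and whether it extends a given path depends only on its header and on $D^\circ$. Consequently each component has a set $S^*\subseteq S$ such that
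\[
\Phi(D)=\Phi(D^\circ)+\mathbf 1\big[D\text{ has a loose entry with header in }S^*\big].
\]
For $w\ge2$, this holds because each term of the maximum is an integer that exceeds its value at $D^\circ$ by at most one. For $w=1$, it holds because there is at most one loose entry, and it belongs to at most one tree.

Thus $\Phi$ takes at most two values on a component. A database at the lower value lies on at most $wM$ edges leading to the upper value. A database at the upper value lies on at most one edge leading to the lower value, since that edge must remove its only loose entry with header in $S^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
Let $\Omega:=e^{\lambda\Phi/2}$, a diagonal operator. Fix the transcript and $S$, and let $\chi(\tau):=\Omega e^{\tau\Gid_S}\psi$. With $B:=\Omega\Gid_S\Omega^{-1}$,
\[
\frac{d}{d\tau}\|\chi\|^2=\langle\chi,(B+B^\dagger)\chi\rangle .
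\]
On a free edge along which $\Phi$ is constant, the two matrix elements of $B$ cancel in $B+B^\dagger$. On a free edge along which $\Phi$ rises, both matrix elements of $B+B^\dagger$ equal
\[
(e^{\lambda/2}-e^{-\lambda/2})M^{-1/2}.
\]
The adjacency matrix of a star with at most $wM$ edges has norm at most $\sqrt{wM}$. So Lemma~\ref{lem:star} gives
\[
\|B+B^\dagger\|\le2\sqrt w\sinh(\lambda/2).
\]

A step consists of two such evolutions, each for time $\varphi$, and the operator $O$, which commutes with $\Omega$. Different transcripts and addresses are orthogonal, and a step preserves both. Hence a step multiplies $\|\Omega\psi\|^2$ by at most
\[
\exp\big(4\varphi\sqrt w\sinh(\lambda/2)\big)=\exp\big(2\theta\sinh(\lambda/2)\big).
\]
The adversary's free operations commute with $\Omega$. By Lemma~\ref{lem:potential}, submissions and honest mining do not increase $\|\Omega\psi\|$.

There are $Q(t-s)$ steps between times $s$ and $t$. Let $\psi$ be the component of the state at time $s$ that belongs to one transcript. Let $\psi_\sigma$ be the component at time $t$ that belongs to its continuation $\sigma$. By Lemma~\ref{lem:potential},
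\[
\sum_\sigma e^{\lambda A(s,t)}\|\psi_\sigma\|^2\le e^{2\rho\sinh(\lambda/2)(t-s)}\|\psi\|^2 .
\]
Apply this to the intervals from last to first. Outside the intervals, all operations are contractions.
\end{proof}

Taking a single interval and no honest miners shows that ballistic mining is optimal.

\begin{corollary}[Optimal Mining Rate]\label{cor:rate}
A miner making $T$ steps outputs a chain of $k$ blocks on top of genesis with probability at most
\[
2\inf_{\lambda>0}\exp\big(2\theta T\sinh(\lambda/2)-\lambda k\big)+O\big((wT+k)^3/M\big).
\]
If $k\ge(1+\varepsilon)\theta T$ with $0<\varepsilon\le1$, the first term is at most $2\exp(-0.9\,\varepsilon^{3/2}\theta T)$.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:speed} with $L=1$, $Q=T$ and $I=[0,1]$, followed by Markov's inequality and Lemma~\ref{lem:ideal}. For the last claim take $\lambda=\sqrt\varepsilon$, and use $2\sinh(\lambda/2)\le\lambda+\lambda^3/20$ for $\lambda\le1$.
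\end{proof}

\section{The Security Threshold}\label{sec:security}

Let $\mu:=1$ if $w=1$, and $\mu:=2$ otherwise.

\begin{theorem}[Security]\label{thm:security}
If $\rho<\min\{g,\,1/(\mu\Delta)\}$, the protocol is secure.
\end{theorem}

By Lemma~\ref{lem:ideal} it suffices to analyze the ideal game. From now on $\Pid$ also averages over the schedule. The rest of the argument is classical, and it uses nothing about the adversary except Theorem~\ref{thm:speed}. Fix $g'$ with
\[
\rho<g'<\min\{g,\,1/(\mu\Delta)\}.
\]

\subsection{Step 1: Catch-Ups and Checkpoints}

For $I=[s,t]$, let $G(I)=G(s,t)$ be the largest number of successful rounds in $[s+\Delta,t-\Delta]$ that are pairwise at least $\Delta$ apart. Put
\[
\Gh(I):=\min\{G(I),\,g'|I|\}.
\]
Both quantities depend only on rounds strictly inside $I$. Both are superadditive when $I$ is cut into pieces.

\begin{definition}[Catch-Up]
The interval $I=[s,t]$ is a \emph{catch-up} if $d_b(t)\ge G(I)$ for some honest block $b$ of round $s$. It is \emph{bad} if $A(I)\ge\Gh(I)$. Every catch-up is bad.
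\end{definition}

\begin{observation}\label{obs:catchup}
Let $c$ be admissible at time $t\ge1$, and let $b$ be the last honest block on its chain. Then $[r(b),t]$ is a catch-up.
\end{observation}

\begin{proof}
Take successful rounds $r_1<\dots<r_j$ attaining $j=G(r(b),t)$. By admissibility and induction, the honest blocks of round $r_i$ are at least $i$ higher than $b$. So $c$ is at least $j$ higher than $b$. All blocks after $b$ on its chain are adversarial.
\end{proof}

\begin{definition}[Checkpoint]
Round $r\ge1$ is \emph{lone} if $Z_r=1$ and no other successful round is at distance less than $\Delta$ from it. The honest block of a lone round is a \emph{checkpoint} if all honest blocks of later rounds descend from it.
\end{definition}

\begin{lemma}\label{lem:lone}
If the block of a lone round $r$ is not a checkpoint, there is a catch-up $[s,t]$ with $s\le r-\Delta$ and $t\ge r+\Delta$, where $s$ and $t$ are successful.
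\end{lemma}

\begin{proof}
Let $b$ be the block of round $r$. Let $t>r$ be the first round with an honest block that does not descend from $b$. Let $c$ be the parent of that block, and let $b'$ be the last honest block on the chain of $c$.

The block $b'$ does not descend from $b$, and $r(b')<t$. By the choice of $t$, and because $Z_r=1$, we have $r(b')<r$. Since $r$ is lone, $r(b')\le r-\Delta$ and $t\ge r+\Delta$. Now apply Observation~\ref{obs:catchup} to $c$.
\end{proof}

We will use the following elementary fact twice.

\begin{observation}\label{obs:cover}
Take an inclusion-minimal family of intervals, all open or all closed, that covers a finite set of points. Then the left endpoints are distinct, and each interval covers a point that no other interval covers. When the intervals are ordered by left endpoint, those of odd index are non-overlapping, and so are those of even index.
\end{observation}

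\begin{proof}
By minimality, each interval has a private point and no interval contains another. The private point of the $i$th interval separates the $(i-1)$st from the $(i+1)$st.
\end{proof}

\subsection{Step 2: Dense Slots}

For a large integer $K$, put $\Lambda:=(K+1)\Delta$, and call the intervals $[i\Lambda,(i+1)\Lambda]$ \emph{slots}. A slot is \emph{dense} if, among the rounds strictly inside it, $Z_r=1$ at the $K$ multiples of $\Delta$ and $Z_r=0$ elsewhere. These $K$ rounds are then lone. Slots are dense independently, with a probability $\pi_K$ that satisfies $0<\pi_K\le f^K$. Let $\mathcal D$ be the set of dense slots.

\begin{lemma}\label{lem:bad}
There are constants $c_0>0$ and $C_1\ge e^4$, independent of $K$, with the following property. If $f^K\le1/2$, then for all non-overlapping intervals $I_1,\dots,I_m$,
\[
\Pid[\text{all }I_i\text{ are bad}\mid\mathcal D]\le\prod_iC_1^{\,|I_i|/\Lambda+2}\,e^{-4c_0|I_i|}.
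\]
\end{lemma}

The proof, in Appendix~\ref{app:security}, combines Theorem~\ref{thm:speed} with a Chernoff bound for $G$. The conditioning refers to the schedule only.

Fix $\varepsilon\in(0,1)$ with $(1+2\varepsilon)\mu\Delta g'<1$. Call an interval \emph{long} if its length is at least $\varepsilon\Lambda$. Now fix $K$ so large that $f^K\le1/2$ and
\begin{align}
(1+2\varepsilon)\Lambda g'&\le K/\mu,\label{eq:K1}\\
(u/\Lambda+2)\ln C_1&\le c_0u\qquad\text{for all }u\ge\varepsilon\Lambda,\label{eq:K2}\\
\textstyle\sum_{u\ge\varepsilon\Lambda}(u+\Lambda+1)e^{-2c_0u}&\le1.\label{eq:K3}
\end{align}
By Lemma~\ref{lem:bad} and~\eqref{eq:K2}, non-overlapping long intervals satisfy
\begin{equation}\label{eq:long}
\Pid[\text{all }I_i\text{ are bad}\mid\mathcal D]\le\prod_ie^{-3c_0|I_i|}.
\end{equation}

\begin{lemma}[Dense Slot Lemma]\label{lem:dense}
If a dense slot in $[0,L]$ contains no checkpoint, then it meets a long bad interval.
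\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lone}, each of the $K$ lone rounds of the slot lies strictly inside a catch-up with successful endpoints. If one of these catch-ups is long, we are done. Otherwise, choose a minimal subfamily whose interiors cover the $K$ rounds. Let $I$ be the smallest interval containing this subfamily and the slot. Then $\Lambda\le|I|\le(1+2\varepsilon)\Lambda$.

Consider a catch-up $[s,t]$ of the subfamily, with root $b$. Every lone round strictly inside it lies in $[s+\Delta,t-\Delta]$. So $d_b(t)\ge G(s,t)$ is at least the number of our $K$ rounds that it covers. The values $d_b(t)$ therefore sum to at least $K$ over the subfamily.

Now use Observation~\ref{obs:cover}. If $w=1$, the roots are distinct, so $A(I)\ge K$. If $w\ge2$, the catch-ups of odd index or those of even index contribute at least $K/2$, and they are non-overlapping, so $A(I)\ge K/2$. In both cases~\eqref{eq:K1} gives
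\[
A(I)\ge K/\mu\ge g'|I|.
\]
Hence $I$ is long and bad.
\end{proof}

\subsection{Step 3: Checkpoints Recur}

\begin{lemma}\label{lem:recur}
For every interval $[r,r+j]$, the $\Pid$-measure of the event that no checkpoint is mined in the rounds $(r,r+j]$ is at most $\exp(-\pi_K(j/\Lambda-2)/2)$.
\end{lemma}

\begin{proof}
Condition on $\mathcal D$, and suppose that $[r,r+j]$ contains $q$ dense slots. If there is no checkpoint, Lemma~\ref{lem:dense} gives a point in each of them that lies in a long bad interval. Take a minimal family of long bad intervals covering these points.

By Observation~\ref{obs:cover}, there is a non-overlapping subfamily $\mathcal F$ that meets at least $q/2$ of the dense slots. Using private points, we can assign the members of $\mathcal F$ to distinct dense slots that they meet.

A long interval $I$ meets at most $|I|/\Lambda+2$ slots. By~\eqref{eq:K2} and $\ln C_1\ge4$, this is at most $c_0|I|/4$. Hence $c_0\sum_{I\in\mathcal F}|I|\ge2q$. By~\eqref{eq:long}, a fixed such family is entirely bad with measure at most
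\[
e^{-2q}\prod_{I\in\mathcal F}e^{-2c_0|I|}.
\]
At most $u+\Lambda+1$ intervals of length $u$ meet a given slot. Each dense slot is assigned one interval or none, so by~\eqref{eq:K3} the sum over all families is at most $e^{-2q}2^q\le e^{-q}$.

Finally, $q$ is binomial with at least $j/\Lambda-2$ trials and success probability $\pi_K$. Each trial contributes a factor $1-\pi_K+\pi_K/e\le e^{-\pi_K/2}$ to $\E e^{-q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:security}]
Let $j:=\lfloor k/4\rfloor$. By enlarging $C$ we may assume that $j\ge\varepsilon\Lambda$. By Lemma~\ref{lem:recur} and~\eqref{eq:long}, outside a set of $\Pid$-measure $O(Le^{-\Omega(k)})$ both of the following hold:
\begin{itemize}
\item every window of $j$ consecutive rounds in $[1,L]$ contains a checkpoint;
\item no interval of length at least $j$ is bad.
\end{itemize}
We show that these two facts imply both properties.

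Let $t\ge2j$, and let $b$ be a checkpoint mined in $(t-2j,t-j]$. Suppose that some block admissible at a time $t'\ge t$ does not descend from $b$. Since $b$ is a checkpoint, the last honest block $b'$ on its chain has $r(b')\le r(b)$. By Observation~\ref{obs:catchup}, the interval $[r(b'),t']$ is bad, and its length is at least $j$. This is a contradiction. So $b$ lies on the chain of every block admissible at time $t$ or later. This proves $k$-liveness.

For common prefix, let $c$ be admissible at time $t$. It remains to show that at most $k$ blocks follow $b$ on the chain of $c$. Let $b=b_1,\dots,b_m$ be the honest blocks on this part of the chain. Their rounds strictly increase, so $m\le2j$.

The adversarial blocks between $b_i$ and $b_{i+1}$ are published by time $r(b_{i+1})$. Those after $b_m$ are published by time $t$. So there are at most $A(t-2j,t)$ adversarial blocks after $b$. This is less than $2j$, because $[t-2j,t]$ is not bad and $g'<1$. In total, fewer than $4j\le k$ blocks follow $b$.

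If $t<2j$, the same count applies with genesis in place of $b$ and with the interval $[0,2j]$. Lemma~\ref{lem:ideal} transfers the bound to the original game.
\end{proof}

\subsection{Consequences}

\begin{corollary}[Threshold]\label{cor:threshold}
Suppose that $w=1$ or $f(\Delta+1)\le1$. Then the protocol is secure if $\rho<g$, and it is not secure if $(1-C_0(wp)^{1/4})\rho>g$. For all other parameters, it is secure if $\rho<g/2$, and the same attack applies.
\end{corollary}

\begin{proof}
We always have $g\le1/\Delta$. Also $g\le1/(2\Delta)$ exactly when $f(\Delta+1)\le1$. Apply Theorem~\ref{thm:security} and Corollary~\ref{cor:attack}.
\end{proof}

When honest miners are classical and $f\Delta$ is small, $g$ is approximately $p$ times their number of hashes per round. So $w$ quantum processors are worth $2Q\sqrt{w/p}$ classical hashes per round.

\begin{corollary}[All Miners Quantum]\label{cor:allquantum}
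Let $\Delta=1$. Suppose there are $\nu$ honest processors, each of which runs $Q$ Grover iterations per round and then measures. Let $Q,\nu\to\infty$, with the difficulty chosen so that $4\nu Q^2p\to\ln\frac1{1-f_0}$ for some $f_0\in(0,1)$, and let $w/\nu\to\beta$. Put
\[
\beta^*(f_0):=\frac{f_0^2}{\ln\frac1{1-f_0}} .
\]
If $\beta>\beta^*(f_0)$, the protocol is eventually not secure. If $\beta<\beta^*(f_0)$ and $f_0\le1/2$, it is eventually secure.
\end{corollary}

\begin{proof}
We have $g=f=1-\cos^{2\nu}((2Q+1)\varphi)\to f_0$. Also $wp\to0$ and $\rho^2\to\beta\ln\frac1{1-f_0}$. Apply Theorem~\ref{thm:security} and Corollary~\ref{cor:attack}.
\end{proof}

At $f_0=1/2$ we get $\beta^*=1/(4\ln2)\approx0.361$, which is $26.5\%$ of all processors. The maximum of $\beta^*$ is about $0.407$, which is $28.9\%$. For small $f_0$, the tolerated share is only about $f_0$.

\section{Conclusion}

A quantum miner can grow a chain at $2\sqrt{wp}$ blocks per Grover iteration and no faster, asymptotically as $wp\to0$. At block rates like Bitcoin's, Nakamoto consensus is secure exactly when this miner is slower than the honest chain. Several questions remain.

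\begin{itemize}
\item For $w\ge2$ and $f(\Delta+1)>1$, is the threshold still $\rho=g$? An adversary who splits its processors between two forks mines each at rate $\rho/\sqrt2$. We do not know whether this can beat the private attack.
\item Ballistic mining entangles the processors and keeps the tip of the chain in superposition. What is the threshold if the processors communicate only classically, or if the adversary also owns classical hardware?
\item Our quantum honest miners measure once per round. What changes if their searches span many rounds and they react to each other's blocks, as in~\cite{Sattath}?
\end{itemize}

\appendix

\section{Omitted Proofs from Section~\ref{sec:model}}\label{app:model}

\begin{proof}[Proof of Observation~\ref{obs:honest}]
Fix $H$, and let $p'$ be the fraction of valid nonces for a miner's pointer and payload. The miner succeeds with probability $1-(1-p')^q$ or $\sin^2((2q+1)\arcsin\sqrt{p'})$. In both cases, by symmetry, a success yields a uniformly random valid nonce.

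Both expressions are polynomials in $p'$ of degree at most $2q+1$ that map $[0,1]$ into $[0,1]$. By the Markov brothers' inequality they are $O(q^2)$-Lipschitz. So for regular $H$, each of the $L\nu$ attempts can be coupled, with error $O(q^22^{-\kappa/3})$, to an independent coin whose bias is the value at $p'=p$.

Let $Z_r$ count the successful coins of round $r$. The adversary of the game samples the coins given the schedule. It simulates the network and the miners' local states, and in phase 2 it names the tips and payloads of the successful miners. These tips are admissible.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:ideal}}\label{app:ideal}

We use the following form of Schur's test. Suppose the elements of a matrix have modulus at most $\alpha$, with at most $n_1$ nonzero elements in each row and at most $n_2$ in each column. Then its norm is at most $\alpha\sqrt{n_1n_2}$.

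\begin{proof}[Proof of Lemma~\ref{lem:ideal}]
We may assume $N^3\le M$. The operations of the original game are isometries. So the distance between the two final states is at most the sum, over all operations, of the distance between the original and the ideal operation applied to the current \emph{ideal} state $\psi$. This state has norm at most $1$ and satisfies Observation~\ref{obs:invariants}. Each operation is controlled on the transcript, so we may fix the transcript.

\para{Steps.} Fix also $S$ and the entries of $D$ whose headers lie outside $S$. The operators $\Gamma_S$, $\Gid_S$ and $O$ preserve the resulting subspace. Every database in it has $|\dom D\cup S|\le N$.

For a given $D$ and $x\in S\setminus\dom D$, at most $3N$ digests $h$ make the edge $\{D,D+(x,h)\}$ non-free. So a database is the smaller end of at most $3wN$ non-free edges, and the larger end of at most $w$. Applying Schur's test to each of the two directions gives
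\[
\|\Gamma_S-\Gid_S\|\le2w\sqrt{3N/M}.
\]
Both operators are anti-Hermitian, so $\|e^{\pm\varphi\Gamma_S}-e^{\pm\varphi\Gid_S}\|\le\varphi\|\Gamma_S-\Gid_S\|$. The error of a step is therefore $O(w\sqrt{N/M})$.

\para{Submissions.} We have
\begin{equation}\label{eq:close}
\big\|e^{-\varphi\Gamma_x}\ket h-\ket h\big\|\le\varphi\,\big\|\Gamma_x\ket h\big\|=\varphi M^{-1/2}.
\end{equation}
The two tests are the projectors onto these two unit vectors, so the error is $O(M^{-1/2})$.

\para{Honest Blocks.} Fix the pointer and the payload, and index the relevant registers by the nonce $y$. Let $E_{y,h}$ project register $y$ onto $e^{-\varphi\Gamma_y}\ket h$. Then $Y:=\sum_{y,h}E_{y,h}$ counts the valid nonces. The original operation is
\[
V=\sum_{y,h}\ket{y,h}\otimes E_{y,h}Y^{-1/2}
\]
on the subspace where $Y>0$, and it writes a failure symbol where $Y=0$. We pass from $V$ to the ideal operation through four changes.

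\emph{First, replace $Y$ by $M$.} Let $V':=M^{-1/2}\sum_{y,h}\ket{y,h}\otimes E_{y,h}$. Then
\[
\|(V-V')\psi\|=\|(1-\sqrt{Y/M})\psi\|\le\|(Y-M)\psi\|/M .
\]
On register $y$, a direct computation gives
\[
\sum_hE_{y,h}-p=\sqrt{p(1-p)}\,\big(\ket\gamma\bra\bot+\ket\bot\bra\gamma\big)+J_y,
\]
where $J_y:=(1-p)(1-\ket\bot\bra\bot)-p\ket\gamma\bra\gamma$. Summing over the $2^\kappa$ nonces gives $Y-M$.

The operator $J_y$ has norm at most $1$, vanishes on $\ket\bot$, and preserves $\dom D$. Hence $\|\sum_yJ_y\psi\|\le N$. On databases with at most $N$ entries, Schur's test bounds the norm of $\sum_y(\ket\gamma\bra\bot)_y$, and of $\sum_y(\ket\bot\bra\gamma)_y$, by $\sqrt{2^\kappa(N+1)}$. Since $p2^\kappa=M$,
\[
\|(Y-M)\psi\|\le2\sqrt{M(N+1)}+N.
\]
So this change costs $O(\sqrt{N/M})$.

\emph{Second, drop the occupied registers.} Let $\Pi_y$ project onto the states in which register $y$ is not $\bot$. The vector $M^{-1/2}\sum_{y,h}\ket{y,h}\otimes E_{y,h}\Pi_y\psi$ has squared norm at most
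\[
M^{-1}\sum_y\|\Pi_y\psi\|^2\le N/M.
\]
We have $E_{y,h}\ket\bot=2^{-\kappa/2}e^{-\varphi\Gamma_y}\ket h$. So what remains of $V'\psi$ is
\[
(2^\kappa M)^{-1/2}\sum_{y,h}\ket{y,h}\otimes\big(e^{-\varphi\Gamma_y}\ket h\bra\bot\big)_y\,\psi .
\]

\emph{Third, replace $e^{-\varphi\Gamma_y}\ket h$ by $\ket h$.} The terms for different $(y,h)$ are orthogonal, so by~\eqref{eq:close} this costs at most $\varphi M^{-1/2}$.

\emph{Fourth, drop the terms in which $h$ occurs in $D$.} The terms for different $(D,y,h)$ are now orthogonal, and at most $2N$ digests occur in $D$. So this costs at most $\sqrt{2N/M}$. The result is the ideal operation.

\para{Total.} Each queried address, submission and honest block contributes $O(\sqrt{N/M})$. The final states are therefore at distance $O(N^{3/2}M^{-1/2})$. Project both onto the transcripts that abort or lie in $\mathcal E$. The ideal game never aborts, and the lemma follows from $(a+b)^2\le2a^2+2b^2$.
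\end{proof}

\section{Omitted Proofs from Section~\ref{sec:security}}\label{app:security}

\begin{proof}[Proof of Lemma~\ref{lem:bad}]
Consider an interval $J=[s,s+u]$. Put $\sigma_0=s$, and let $\sigma_{i+1}$ be the first successful round that is at least $\sigma_i+\Delta$. Then $G(J)\ge i$ whenever $\sigma_i\le s+u-\Delta$. The increments are i.i.d., with geometric tails and mean $1/g<1/g'$. So a Chernoff bound gives constants $C_2,c_2>0$ with
\[
\Pr[G(J)<g'u]\le C_2e^{-c_2u}.
\]

Since $\rho<g'$, we can fix $\lambda\in(0,c_2]$ so small that
\[
4c_0:=\lambda g'-2\rho\sinh(\lambda/2)>0 .
\]
As $g'<1$, we obtain
\begin{equation}\label{eq:piece}
\E e^{-\lambda\Gh(J)}\le e^{-\lambda g'u}+C_2e^{-c_2u}\le(1+C_2)e^{-\lambda g'u}.
\end{equation}

Cut the intervals $I_i$ at the slot boundaries. The interval $I_i$ yields at most $|I_i|/\Lambda+2$ pieces, and $\Gh(I_i)$ is at least the sum of $\Gh$ over them. Given $\mathcal D$, the interiors of different slots are independent, so we can treat each slot separately.

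In a dense slot, a piece $J$ has $G(J)\ge|J|/\Delta-3\ge g'|J|-3$. Hence $e^{-\lambda\Gh(J)}\le e^{3\lambda}e^{-\lambda g'|J|}$.

A slot fails to be dense with probability at least $1/2$. Conditioning on this event therefore multiplies the expectation of a nonnegative variable by at most $2$. Without the conditioning, the pieces in the slot are independent and each satisfies~\eqref{eq:piece}.

With $C_1:=\max\{e^4,\,e^{3\lambda},\,2(1+C_2)\}$, we conclude that
\[
\E\Big[\exp\Big(-\lambda\sum_i\Gh(I_i)\Big)\,\Big|\,\mathcal D\Big]\le\prod_iC_1^{\,|I_i|/\Lambda+2}\,e^{-\lambda g'|I_i|}.
\]

If all the $I_i$ are bad, then $\exp\big(\lambda\sum_i(A(I_i)-\Gh(I_i))\big)\ge1$. Integrate this variable over the ideal game for a fixed schedule, using Theorem~\ref{thm:speed}. Then integrate over the schedule given $\mathcal D$, using the last display. The result is the stated bound.
\end{proof}

\section{Table of Notation}

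\begin{center}
\begin{tabular}{|c|l|}
\hline
Symbol & Meaning\\
\hline
$p$, $M$ & Probability that a hash meets the target; number of digests\\
$w$, $Q$ & Adversarial processors; steps per round\\
$\varphi$, $\theta$, $\rho$ & $\arcsin\sqrt p$; $2\sqrt w\,\varphi$; $Q\theta$\\
$f$, $\Delta$, $g$ & Probability of a successful round; delay; honest growth rate\\
$L$, $N$, $k$ & Number of rounds; number of oracle operations; confirmation depth\\
$D$, $S$ & Database; headers in the address register\\
$\Pid$, $\Eid$ & Measure and integral of the ideal game\\
$d_b$, $A$, $\Phi$ & Adversarial depth above $b$; score; potential\\
$G$, $\Gh$ & Honest growth in an interval; its truncation at rate $g'$\\
$K$, $\Lambda$, $\mathcal D$ & Lone rounds in a dense slot; slot length; set of dense slots\\
\hline
\end{tabular}
\end{center}

\end{document}
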